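\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}

\begin{document}

\title[Almost sure global existence for nonlinear wave equations]{An elementary proof of almost sure global existence for nonlinear wave equations of power-type on $\bR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\"uhrmann and Mendelson on global solutions to defocusing, energy sub-critical wave equations on $\bR^3$ with randomized initial data. The main step is a pointwise correction of the energy, in which the free evolution is averaged over a time interval whose length depends on the amplitude of the solution. The proof needs no Strichartz estimates, Littlewood-Paley theory or fractional chain rule. It covers a wider range of regularities than the original theorem and gives unconditional uniqueness.
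\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with complex-valued solutions of the initial value problem
\begin{equation} \label{equ:ivp}
 \left\{ \begin{aligned}
  -u_{tt} + \Delta u &= |u|^{\rho-1} u \text{ on } \bR \times \bR^3, \\
  (u, u_t)|_{t=0} &= (f_1, f_2) \in H^s_x(\bR^3) \times H^{s-1}_x(\bR^3),
 \end{aligned} \right.
\end{equation}
for $3 \leq \rho < 5$ and $s<1$. L\"uhrmann and Mendelson \cite[Theorem 1.1]{LM1} proved that, after a unit-scale randomization of the data, \eqref{equ:ivp} almost surely has a global solution whenever
\begin{equation} \label{equ:LM_range}
 \frac{\rho^3+5\rho^2-11\rho-3}{9\rho^2-6\rho-3} < s < 1.
\end{equation}
Our purpose is to give an elementary and self-contained proof of this result.

\medskip

The argument in \cite{LM1} iterates Bourgain's high-low decomposition, in the probabilistic form due to Colliander and Oh \cite{CO}, and gives uniqueness in a mild sense. Later proofs follow Burq and Tzvetkov \cite{BT2}, who treated $\rho = 3$ on the torus by subtracting the free evolution and applying Gronwall's inequality to the energy of the remainder. For $\rho > 3$ this does not close directly. Oh and Pocovnicu \cite{OP} overcame the difficulty for $\rho=5$ with an integration by parts in time. Their idea led to the ranges $s > \frac{\rho-1}{\rho+1}$ on $\bR^3$ in \cite{LM2} and $s > \frac{\rho-3}{\rho-1}$ on the torus in the work of Sun and Xia \cite{SX}, both for $3<\rho<5$. Latocca \cite{Latocca} reached the endpoint $s = \frac{\rho-3}{\rho-1}$ in both settings. In these proofs the time derivative of the free evolution, which is only a distribution, is paired with the nonlinearity. The pairing is estimated by Littlewood-Paley theory and fractional calculus, and the local theory rests on Strichartz estimates.

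\medskip

We now describe the randomization of \cite{LM1}. Let $\{\psi_k\}_{k \in \bZ^3}$ be smooth non-negative functions on $\bR^3$ with $\sum_k \psi_k = 1$ and with $\psi_k$ supported in $\{|\xi - k| \leq 2\}$. Define $P_k$ by $\widehat{P_k g} = \psi_k \hat g$. Let $\{h_k\}_{k\in\bZ^3}$ and $\{l_k\}_{k \in \bZ^3}$ each be a family of independent real random variables on a probability space $(\Omega, \mathcal A, \bP)$, and suppose that for some $c>0$
\begin{equation} \label{equ:subgaussian}
 \bE\, e^{y h_k} \leq e^{c y^2}, \qquad \bE\, e^{y l_k} \leq e^{c y^2} \qquad \text{for all } y \in \bR,\ k \in \bZ^3.
\end{equation}
The randomized data and their free evolution are
\begin{equation} \label{equ:randomization}
 \begin{gathered}
 (f_1^\omega, f_2^\omega) = \Bigl( \sum_{k} h_k(\omega) P_k f_1, \sum_{k} l_k(\omega) P_k f_2 \Bigr), \\
 u_f^\omega(t) = \cos(t|\nabla|) f_1^\omega + \frac{\sin(t|\nabla|)}{|\nabla|} f_2^\omega,
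 \end{gathered}
\end{equation}
where the series converge in $L^2(\Omega; H^s_x \times H^{s-1}_x)$.

\begin{theorem} \label{thm:main}
Let $3 \leq \rho < 5$, $\frac{\rho-3}{\rho-1} < s < 1$ and $(f_1, f_2) \in H^s_x(\bR^3) \times H^{s-1}_x(\bR^3)$. Assume \eqref{equ:subgaussian}. Then for almost every $\omega \in \Omega$ the problem \eqref{equ:ivp} with initial data $(f_1^\omega, f_2^\omega)$ has exactly one solution in the class
\begin{equation} \label{equ:class}
 (u, u_t) \in (u_f^\omega, \partial_t u_f^\omega) + C\bigl(\bR; H^1_x(\bR^3) \times L^2_x(\bR^3)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{LM1}. Indeed, uniqueness holds in the whole class \eqref{equ:class}, and the range \eqref{equ:LM_range} is covered because
\[
 \frac{\rho^3+5\rho^2-11\rho-3}{9\rho^2-6\rho-3} - \frac{\rho-3}{\rho-1} = \frac{\rho(\rho-2)^2 + 9\rho + 6}{3(3\rho+1)(\rho-1)} > 0.
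\]
The threshold $\frac{\rho-3}{\rho-1}$ is that of \cite{SX, Latocca} and is not new. We do not treat the endpoint.
\end{remark}

To explain the proof, write $z = u_f^\omega$, $v = u - z$ and $F(w) = |w|^{\rho-1}w$. Randomness is used only to show that $z$ is H\"older continuous in time with values in $L^2_x \cap L^\infty_x$. The one troublesome term in the derivative of the energy of $v$ is $-\int F'(v) z \cdot v_t \, dx$. The integration by parts of \cite{OP} amounts to adding $\int F(v) \cdot z \, dx$ to the energy, which cancels this term but produces $z_t$. We add instead
\[
 \int_{\bR^3} F(v) \cdot \Bigl( \frac{1}{\tau} \int_t^{t+\tau} z(t',x) \, dt' \Bigr) dx, \qquad \tau = |v(t,x)|^{-\frac{\rho-1}{2}}.
\]
Up to a constant, $\tau$ is the period of the oscillator $\ddot w + F(w) = 0$ at amplitude $|v(t,x)|$. With this choice $z$ is never differentiated, and all error terms are estimated pointwise. Once the energy is bounded, Kirchhoff's formula gives both existence and uniqueness.

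\begin{remark}
Besides \cite{BT2, OP}, the correction has the following precedents. Colombini, De Giorgi and Spagnolo \cite{CDS} built approximate energies for linear hyperbolic equations by mollifying a rough coefficient in time, at a scale depending on the frequency. Moinat and Weber \cite{MW} regularize parabolic stochastic equations at a scale set by the size of the solution. Sun and Xia \cite{SX} cut the nonlinearity at a height depending on the frequency. We have not seen the pointwise correction above in earlier work. The construction of bounded solutions from Kirchhoff's formula and an energy bound goes back to J\"orgens \cite{J}, and uniqueness in the energy class for $z=0$ to Ginibre and Velo \cite{GV}. The estimates in Sections \ref{sec:prelim} and \ref{sec:avg} are of a standard kind; compare \cite{BT1, LM1, OP}.
\end{remark}

\noindent {\it Notation:} We write $A \lesssim B$ for $A \leq CB$, where $C$ depends only on the parameters fixed in the statement being proved, and $A \sim B$ for $A \lesssim B \lesssim A$. The norm of $L^r(\bR^3)$ is $\|\cdot\|_r$. We set $Y = L^2(\bR^3) \cap C_0(\bR^3)$ with norm $\|\cdot\|_2 + \|\cdot\|_\infty$, where $C_0$ denotes the continuous functions vanishing at infinity. For $0 < \sigma<1$ the class $C^\sigma$ consists of the $\sigma$-H\"older continuous functions, and $C^0 = C$. We identify $\bC$ with $\bR^2$ and denote the Euclidean inner product by a dot. Then $F$ is the gradient of $|w|^{\rho+1}/(\rho+1)$, so its derivative $F'(w)$ is a symmetric matrix. Moreover, $F$ is $C^2$ and $|F^{(j)}(w)| \lesssim |w|^{\rho-j}$ for $j=0,1,2$.

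\medskip

\noindent {\it Organization of the paper:} Section \ref{sec:prelim} collects the tools. The H\"older continuity of the free evolution is established in Section \ref{sec:avg}. Section \ref{sec:proof} contains the deterministic argument and the proof of Theorem \ref{thm:main}.

\section{Deterministic and probabilistic preliminaries} \label{sec:prelim}

\subsection{Deterministic preliminaries}

The propagator $S(t) = \sin(t|\nabla|)/|\nabla|$ is given by Kirchhoff's formula
\[
 S(t) g(x) = \frac{t}{4\pi} \int_{\bS^2} g(x + t\theta) \, d\theta.
\]
Thus $S(t)$ is strongly continuous in $t$ and has norm at most $|t|$, both on $Y$ and on $L^1$. For $t \geq 0$ we have $|S(t) g| \leq S(t) |g|$, and $\int g_1 \, S(t) g_2 \, dx = \int g_2 \, S(t) g_1 \, dx$ for $g_1, g_2 \geq 0$.

We also recall the linear energy identity. If $g \in C([0,T]; L^2)$ and $v(t) = -\int_0^t S(t-t') g(t') \, dt'$, then $(v, v_t) \in C([0,T]; H^1 \times L^2)$ and
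\begin{equation} \label{equ:linear_energy}
 \frac12 \|v_t(t)\|_2^2 + \frac12 \|\nabla v(t)\|_2^2 = - \int_0^t \int_{\bR^3} g \cdot v_t \, dx \, dt'.
\end{equation}

The next lemma takes the place of Strichartz estimates.

\begin{lemma} \label{lem:sphere}
Let $3 \leq \rho < 5$, $\beta = \frac{\rho-3}{2} \in [0,1)$ and $T>0$. For all $a \in H^1$, $b \in L^\infty$ and $0 < t \leq T$,
\[
 \bigl\| S(t) |a+b|^{\rho-1} \bigr\|_\infty \lesssim t^{-\beta} \bigl( \|\nabla a\|_2 + \|b\|_\infty \bigr)^{\rho-1}.
\]
\end{lemma}

\begin{proof}
Since $S(t) 1 = t \lesssim t^{-\beta}$, it suffices to treat $b = 0$. For $a \in C_c^\infty$, integration along rays and Sobolev's inequality give
\[
 \int_{\bS^2} |a(x+t\theta)|^4 \, d\theta \leq \frac{4}{t^2} \int_{|y-x| \geq t} |a|^3 |\nabla a| \, dy \leq \frac{4}{t^2} \|a\|_6^3 \|\nabla a\|_2 \lesssim \frac{\|\nabla a\|_2^4}{t^2}.
\]
As $\rho - 1 \leq 4$, H\"older's inequality on $\bS^2$ yields $S(t)|a|^{\rho-1} \lesssim t^{1 - \frac{\rho-1}{2}} \|\nabla a\|_2^{\rho-1}$, as claimed. The general case follows by density, because $a \mapsto S(t)|a|^{\rho-1}$ is continuous from $H^1$ to $L^1$.
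\end{proof}

\begin{lemma}[Gronwall's inequality] \label{lem:gronwall}
Let $0 \leq \beta < 1$ and $a, b \geq 0$. If $m \geq 0$ is bounded and measurable on $[0,T]$ and satisfies $m(t) \leq a + b \int_0^t (t-t')^{-\beta} m(t') \, dt'$ there, then $m(t) \leq 2a e^{\lambda t}$, where $\lambda$ depends only on $b$ and $\beta$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $b \int_0^\infty r^{-\beta} e^{-\lambda r} \, dr \leq \frac12$. Then $m_* = \sup_t e^{-\lambda t} m(t)$ satisfies $m_* \leq a + \frac12 m_*$.
\end{proof}

\subsection{Probabilistic preliminaries}

For $2 \leq p < \infty$ and finitely many $c_k \in \bC$ we have Khinchin's inequality
\begin{equation} \label{equ:khinchin}
 \Bigl\| \sum_k c_k h_k \Bigr\|_{L^p(\Omega)} \lesssim \Bigl( \sum_k |c_k|^2 \Bigr)^{1/2},
\end{equation}
and likewise for the $l_k$; see \cite[Lemma 3.1]{BT1}. To prove it, we may take the $c_k$ real with $\sum c_k^2 = 1$. Then $X = \sum c_k h_k$ satisfies $\bE\, e^{\pm X} \leq e^c$ by independence and \eqref{equ:subgaussian}, and $|X|^p \lesssim e^X + e^{-X}$.

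The only other probabilistic tool is the following classical theorem.

\begin{proposition}[{Kolmogorov's continuity criterion, \cite[Theorem 3.23]{K}}] \label{prop:kolmogorov}
Let $X(t)$, $t \in [-T,T]$, be a process with values in a separable Banach space. Suppose that $\bE \|X(t) - X(t')\|^p \lesssim |t-t'|^{\gamma p}$ for some $p \geq 1$ and $\frac1p < \gamma \leq 1$. If $0 \leq \sigma < \gamma - \frac1p$, then $X$ has a modification whose paths are of class $C^\sigma$.
\end{proposition}

\section{Averaging effects for the free evolution} \label{sec:avg}

\begin{lemma} \label{lem:holder}
Let $0 \leq \sigma < s < 1$, $T>0$ and $(f_1, f_2) \in H^s \times H^{s-1}$. Then almost surely $u_f^\omega \in C^\sigma([-T,T]; Y)$.
\end{lemma}

\begin{proof}
Fix $\gamma \in (\sigma, s)$ and set $\varepsilon = s - \gamma$. Take $p \geq 2$ so large that $\frac3p < \varepsilon$ and $\frac1p < \gamma - \sigma$. Let $g \in L^2$ and $r \in \{2,p\}$. Since $\psi_k$ is supported in a ball of radius $2$, the Hausdorff-Young and H\"older inequalities give $\|P_k g\|_r \lesssim \|P_k g\|_2$ uniformly in $k$. By Minkowski's inequality and \eqref{equ:khinchin}, for sums over any finite set of indices,
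\[
 \Bigl\| \sum_k h_k P_k g \Bigr\|_{L^p(\Omega; L^r)} \lesssim \Bigl\| \Bigl( \sum_k |P_k g|^2 \Bigr)^{1/2} \Bigr\|_{r} \lesssim \Bigl( \sum_k \|P_k g\|_2^2 \Bigr)^{1/2} \leq \|g\|_2.
\]
For $g \in H^\varepsilon$, apply this to $g$ with $r = 2$ and to $\langle \nabla \rangle^\varepsilon g$ with $r = p$. By the Sobolev embedding $W^{\varepsilon,p} \subset C_0$, the full series converges in $L^p(\Omega; Y)$ and
\begin{equation} \label{equ:random_sobolev}
 \Bigl\| \sum_{k \in \bZ^3} h_k P_k g \Bigr\|_{L^p(\Omega; Y)} \lesssim \|g\|_{H^\varepsilon}.
\end{equation}
The same holds for the $l_k$. Next, for $t, t' \in [-T,T]$ we have
\[
 \bigl|\cos(t|\xi|) - \cos(t'|\xi|)\bigr| + \frac{\langle \xi \rangle}{|\xi|} \bigl|\sin(t|\xi|) - \sin(t'|\xi|)\bigr| \lesssim |t-t'|^\gamma \langle \xi \rangle^\gamma,
\]
because the left side is $\lesssim \min(1, |t-t'| \langle \xi \rangle)$. Fourier multipliers commute with the $P_k$. Hence \eqref{equ:random_sobolev} shows that $u_f^\omega(t) \in L^p(\Omega;Y)$ for each $t$, and that
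\[
 \|u_f^\omega(t) - u_f^\omega(t')\|_{L^p(\Omega; Y)} \lesssim |t-t'|^\gamma \bigl( \|f_1\|_{H^s} + \|f_2\|_{H^{s-1}} \bigr).
\]
By Proposition \ref{prop:kolmogorov}, $u_f^\omega$ has a modification in $C^\sigma([-T,T];Y)$. Both processes have continuous paths in $L^2$, so almost surely they agree for all $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

The theorem is a consequence of the following deterministic statement, in which $z$ need not solve any equation.

\begin{proposition} \label{prop:main}
Let $3 \leq \rho < 5$, $\sigma = \frac{\rho-3}{\rho-1}$, $T > 0$ and $z \in C^\sigma([0,T]; Y)$. Then the equation
\begin{equation} \label{equ:duhamel}
 u(t) = z(t) - \int_0^t S(t-t') F(u(t')) \, dt'
\end{equation}
has exactly one solution with $v = u - z \in C([0,T]; H^1)$. It satisfies $u \in C([0,T]; Y)$ and $v_t \in C([0,T]; L^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
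By Lemma \ref{lem:holder}, almost surely $z = u_f^\omega$ belongs to $C^\sigma([-n,n]; Y)$ for every positive integer $n$. Fix such an $\omega$. Every $u$ in the class \eqref{equ:class} is continuous with values in $L^2 \cap L^6$, so $F(u)$ is continuous with values in $L^1 \cap L^{6/5} \subset H^{-1}$. For such $u$, the Cauchy problem in the sense of distributions is therefore equivalent to \eqref{equ:duhamel}. Apply Proposition \ref{prop:main} to $z(t)$ and to $z(-t)$ on $[0,n]$. By uniqueness the solutions for different $n$ are compatible, and together they form the unique solution in the class \eqref{equ:class}.
\end{proof}

From now on $\rho$, $\sigma$, $T$ and $z$ are as in Proposition \ref{prop:main}. We fix $M$ such that
\[
 \|z(t)\|_Y \leq M, \qquad \|z(t) - z(t')\|_Y \leq M |t-t'|^\sigma \qquad \text{for } t, t' \in [0,T].
\]
The main step is the following energy bound, which is proved at the end of the section.

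\begin{lemma} \label{lem:energy}
Let $0 < T' \leq T$ and let $u \in C([0,T']; Y)$ solve \eqref{equ:duhamel} on $[0,T']$. Then $v = u - z$ satisfies $\|\nabla v(t)\|_2 \leq C(\rho, T, M)$ for $0 \leq t \leq T'$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Existence.} Let $u$ be as in Lemma \ref{lem:energy}. That lemma and Lemma \ref{lem:sphere}, with $a = v(t')$ and $b = z(t')$, give
\begin{align*}
 \|u(t)\|_\infty &\leq M + \int_0^t \bigl\| S(t-t') |u(t')|^{\rho-1} \bigr\|_\infty \|u(t')\|_\infty \, dt' \\
 &\leq M + C(\rho,T,M) \int_0^t (t-t')^{-\beta} \|u(t')\|_\infty \, dt'.
\end{align*}
By Lemma \ref{lem:gronwall}, there is $A = A(\rho,T,M) \geq M$ such that $\|u(t)\|_\infty \leq A$ on $[0,T']$.

Now replace $F$ in \eqref{equ:duhamel} by $\widetilde F(w) = \min(|w|, A+1)^{\rho-1} w$. The map $\widetilde F$ is globally Lipschitz on $Y$, so Picard iteration gives a solution $u \in C([0,T];Y)$ of the truncated equation, with $\|u(0)\|_\infty \leq A$. Let $T' \in (0,T]$ be maximal such that $\|u(t)\|_\infty \leq A+1$ on $[0,T']$. On this interval $u$ solves \eqref{equ:duhamel}, so in fact $\|u(t)\|_\infty \leq A$ there. By continuity, $T' = T$. Finally, $F(u) \in C([0,T];L^2)$, and hence $(v, v_t) \in C([0,T]; H^1 \times L^2)$.

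\medskip

\emph{Uniqueness.} Let $u_1, u_2 \in z + C([0,T]; H^1)$ be solutions. Set
\[
 g = F(u_1) - F(u_2) \in C([0,T]; L^1), \qquad V = |u_1|^{\rho-1} + |u_2|^{\rho-1}.
\]
Then $|g| \leq \rho V |u_1 - u_2|$ and $|u_1(t) - u_2(t)| \leq \int_0^t S(t-t') |g(t')| \, dt'$. By the symmetry of $S(t-t')$ and Lemma \ref{lem:sphere},
\[
 \|g(t)\|_1 \leq \rho \int_0^t \int_{\bR^3} |g(t')| \, S(t-t') V(t) \, dx \, dt' \leq C \int_0^t (t-t')^{-\beta} \|g(t')\|_1 \, dt',
\]
where $C$ depends on $u_1$ and $u_2$. Lemma \ref{lem:gronwall} gives $g = 0$, and so $u_1 = u_2$.
\end{proof}

It remains to prove the energy bound.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Implicit constants depend only on $\rho$ and $M$. Extend $z$ by $z(t) = z(T)$ for $t > T$.

\medskip

\noindent {\bf Step 1: The corrected potential.} In this step $x$ is fixed and omitted from the notation. The average $z_\tau(t) = \frac1\tau \int_t^{t+\tau} z(t') \, dt'$ is $C^1$ in $t \geq 0$ and $\tau > 0$, with
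\[
 \partial_t z_\tau = \frac{z(t+\tau) - z(t)}{\tau}, \qquad \partial_\tau z_\tau = \frac{z(t+\tau) - z_\tau(t)}{\tau}.
\]
Therefore
\[
 |z_\tau| \lesssim 1, \qquad |z_\tau - z| \lesssim \tau^\sigma, \qquad |\partial_t z_\tau| + |\partial_\tau z_\tau| \lesssim \tau^{\sigma-1}.
\]
For $w \in \bC \setminus \{0\}$ let $\tau = \tau(w) = |w|^{-\frac{\rho-1}{2}}$. By the choice of $\sigma$,
\[
 \tau^{\sigma-1} = |w|, \qquad \tau^\sigma = |w|^{-\frac{\rho-3}{2}}, \qquad |\nabla_w \tau| \lesssim \tau / |w|.
\]
Define $Q(t,w) = F(w) \cdot z_{\tau(w)}(t)$ and $Q(t,0) = 0$. For $w \neq 0$ we have $\partial_t Q = F(w) \cdot \partial_t z_\tau$ and $\nabla_w Q = F'(w) z_\tau + (F(w) \cdot \partial_\tau z_\tau) \nabla_w \tau$. Hence
\begin{equation} \label{equ:Q}
 \begin{gathered}
  |Q| \lesssim |w|^\rho, \qquad |\partial_t Q| \lesssim |w|^\rho \tau^{\sigma-1} = |w|^{\rho+1}, \\
  |\nabla_w Q - F'(w) z| \lesssim |w|^{\rho-1} \tau^\sigma = |w|^{\frac{\rho+1}{2}}.
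 \end{gathered}
\end{equation}
These bounds also show that $Q$ is $C^1$ at $w=0$, with vanishing derivatives there. By Taylor's formula,
\begin{equation} \label{equ:taylor}
 |F(w+z) - F(w) - F'(w) z| \lesssim (|w| + |z|)^{\rho-2} |z|^2 \lesssim |w|^{\frac{\rho+1}{2}} + |z|.
\end{equation}
The last inequality follows from $|z| \leq M$ if $|w| \leq 1$, and from $|z| \leq M$ and $\rho - 2 \leq \frac{\rho+1}{2}$ if $|w| \geq 1$. Now set
\[
 \Phi(t,w) = \frac{|w|^{\rho+1}}{\rho+1} + Q(t,w) + K |w|^2.
\]
Since $|Q| \lesssim |w|^\rho$ and $2 < \rho < \rho+1$, we can choose $K = K(\rho,M)$ so that $\Phi \sim |w|^{\rho+1} + |w|^2$. As $\nabla_w \Phi = F(w) + \nabla_w Q + 2Kw$, the bounds \eqref{equ:Q} and \eqref{equ:taylor} give
\begin{equation} \label{equ:Phi}
 |\partial_t \Phi| \lesssim \Phi, \qquad |\nabla_w \Phi - F(w+z)|^2 \lesssim \Phi + |z|^2.
\end{equation}

\medskip

\noindent {\bf Step 2: The energy estimate.} Since $F(u) \in C([0,T']; L^2)$, we have $(v, v_t) \in C([0,T']; H^1 \times L^2)$, and \eqref{equ:linear_energy} holds with $g = F(v+z)$. Also $v \in C([0,T'];Y)$. Thus
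\[
 E(t) = \int_{\bR^3} \frac12 |v_t|^2 + \frac12 |\nabla v|^2 + \Phi(t,x,v(t,x)) \, dx
\]
is bounded on $[0,T']$. For almost every $x$, the function $t \mapsto v(t,x)$ is absolutely continuous with derivative $v_t(t,x)$ and vanishes at $t=0$. The chain rule then gives
\[
 \Phi(t,x,v(t,x)) = \int_0^t \bigl( \partial_t \Phi + \nabla_w \Phi \cdot v_t \bigr) \, dt',
\]
where the derivatives of $\Phi$ are evaluated at $(t',x,v(t',x))$. By \eqref{equ:Phi}, the integrand is integrable over $[0,T'] \times \bR^3$. Integrating in $x$, adding \eqref{equ:linear_energy} and using \eqref{equ:Phi}, we obtain
\begin{align*}
 E(t) &= \int_0^t \int_{\bR^3} \partial_t \Phi + \bigl( \nabla_w \Phi - F(v+z) \bigr) \cdot v_t \, dx \, dt' \\
 &\lesssim \int_0^t \int_{\bR^3} \Phi + |z|^2 + |v_t|^2 \, dx \, dt' \lesssim T + \int_0^t E(t') \, dt'.
\end{align*}
Gronwall's inequality gives $E(t) \leq C(\rho,T,M)$. Since $\Phi \geq 0$, the lemma follows.
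\end{proof}

\end{document}
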